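\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\holim}{holim}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\op}{\mathbf a}

\begin{document}

\title{On Symmetric Sections and the Splitting of Goodwillie Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, uniform proof of the criteria of McCarthy and Minasian for the splitting of
Goodwillie towers of functors to $A$-modules. Their general criterion, in terms of sections of the
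differential, is false as printed: we give a counterexample to each implication for
$A=H\mathbb F_2$. We prove it with the symmetry and convergence hypotheses that the original
argument uses tacitly, and without either of them when $A$ is rational. Their theorem on algebras
over an operad follows in full, with no description of the tower of the forgetful functor.

\vspace{10pt}
\noindent
MSC: 55P65, 55P43, 55P48
\end{abstract}

\section{Introduction}

The theorems of Leray and of Hochschild, Kostant and Rosenberg decompose an algebra by means of a
section of the map onto its indecomposables. McCarthy and Minasian~\cite{MM} interpreted such results
as splittings of Goodwillie towers, and looked for a criterion that applies to all functors.

Let $A$ be a commutative $S$-algebra, $\M_A$ its category of modules, and $\C$ a pointed category
with finite coproducts. A reduced functor $F:\C\to\M_A$ has a tower
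$$\cdots\to P_nF\to P_{n-1}F\to\cdots\to P_1F,$$
given by the cotriple construction of Johnson and McCarthy~\cite{JM}, with homogeneous layers $D_nF$.
The tower {\it splits} if it is equivalent to the tower of partial sums $\bigoplus_{k\le n}D_kF$. In
that case $P_\infty F=\holim P_nF$ is {\it generalized homogeneous}, that is, a product of
homogeneous functors. We call $F$ {\it complete} if $F\to P_\infty F$ is an equivalence.

Linearizing $F(X\vee Y)$ in $X$ gives the differential of $F$ and the {\it derivative map}
$$F(X\vee Y)\longrightarrow\nabla F(X;Y).$$
The main theorem of~\cite{MM} (Theorem 1.2 there, restated as Theorem 3.1 for complete $F$) concerns
the case where $\C$ consists of the finite coproducts of one object. It asserts that $P_\infty F$ is
generalized homogeneous if and only if the derivative map has a section. Sections will be understood
to be natural in $X$ and $Y$, as they must be in~\cite{MM}, where they are differentiated.

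This statement cannot be proved as it stands, because both implications fail for $A=H\mathbb F_2$
(Section~\ref{sec:examples}). Each half of the original proof makes an unstated assumption. Applying
a section $s$ in $n$ variables successively gives a section $s^{(n)}$ of the multilinearization map
$$\pi_n:F(X_1\vee\cdots\vee X_n)\longrightarrow L_nF(X_1,\dots,X_n).$$
The step from (6) to (7) in~\cite{MM} passes to homotopy orbits, and so needs $s^{(n)}$ to be
equivariant. The proof of the converse needs $\nabla$ to commute with the product of the layers. We
give these assumptions names.

\begin{definition}
A section $s$ of the derivative map is {\it symmetric} if each $s^{(n)}$ is homotopic to a
$\Sigma_n$-equivariant map. The differential $\nabla F$ is {\it complete} if
$\nabla F\to\holim\nabla P_nF$ is an equivalence.
\end{definition}

Both $F$ and $\nabla F$ are complete if $F$ has finite degree, or if the connectivity of
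$F(X)\to P_nF(X)$ tends to infinity uniformly in $X$.

\begin{theorem}
\label{th:main}
Let $F:\C\to\M_A$ be a reduced functor.

{\bf 1.} If the derivative map has a symmetric section, then the tower of $F$ splits. In particular,
$P_\infty F$ is generalized homogeneous.

{\bf 2.} If the tower of $F$ splits, and $F$ and $\nabla F$ are complete, then the derivative map has
a symmetric section.

{\bf 3.} If $A$ is rational and $F$ is complete, then $F$ is generalized homogeneous if and only if
the derivative map has a section.

\noindent
Without any convergence hypothesis, the tower of $F$ splits if and only if the derivative map of
every $P_mF$ has a symmetric section.
\end{theorem}

The second theorem of~\cite{MM} needs no amendment. We prove it in its general form,
\cite[Theorem 6.3]{MM}, which includes the case $\op(1)\simeq A$. As in that paper, operads satisfy
$\op(0)=0$, and $U$ is the forgetful functor from $\op$-algebras to $A$-modules.

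\begin{theorem}
\label{th:alg}
Let $\op$ be an operad whose multiplications $\op(n)\wedge\op(1)^{\wedge n}\to\op(n)$ are
equivalences. If $C$ is an $\op$-algebra and $U(C)\to D_1U(C)$ has a section in $\M_A$, then
$$\holim_nP_nU(C)\simeq\prod_{n\ge1}\op(n)\wedge_{h\Sigma_n}[D_1U(C)]^{\wedge n}.$$
\end{theorem}

Both splittings come from Proposition~\ref{prop:key}. We write down one map from a sum of homogeneous
functors to $F$, and check it on the $L_n$, where the computation is a count of variables. This
replaces the inductive construction of splittings in~\cite[\S3]{MM}, the formula for the layers on
which that construction rests, and the separate treatment of coproducts of $X$. For algebras it also
removes the computation of the tower of $U$ and the comparison of that tower with the tower of a free
algebra.

Several ingredients are due to others. Iterating a section and composing with the fold map is the
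idea of~\cite{MM}, which also uses resolutions by free algebras. The two lemmas of
Section~\ref{sec:cross} are standard in substance (see \cite[\S3]{Good} and \cite[\S3]{JM}); we prove
them because they are all the calculus we need. Kuhn splits towers by mapping a split functor into
them in \cite[\S2]{Kuhn2} and, for commutative algebras, in \cite[\S2.1]{Kuhn1}. Theorem~\ref{th:alg}
can also be approached through the description of the tower of $U$ by truncated operads
\cite{HH,KP}, which we do not use. Criteria of another kind, based on the vanishing of Tate
constructions, appear in \cite{Mc,Chaoha,AC}.

Section~\ref{sec:cross} contains the definitions and the two lemmas, and Theorem~\ref{th:main} is
proved in Section~\ref{sec:split}. The counterexamples are in Section~\ref{sec:examples}; no proof
depends on them. Section~\ref{sec:alg} proves Theorem~\ref{th:alg}. Section~\ref{sec:triples} gives a
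version of the result of~\cite{MM} on triples, which we recover only in part.

\section{Cross Effects and Multilinearization}
\label{sec:cross}

We work homotopy invariantly. Categories are $\infty$-categories, limits and colimits are homotopy
limits and colimits, and naturality and equivariance are coherent. Smash products are over $A$.

For any $F:\C\to\M_A$, the inclusions and collapse maps give a natural decomposition
$$F(X_1\vee\cdots\vee X_n)\simeq\bigoplus_{I\subseteq\{1,\dots,n\}}cr_{|I|}F(X_i:i\in I),$$
where each cross effect $cr_kF$ is {\it reduced} in each variable: it vanishes when that variable is
$\ast$. The functor $F$ has {\it degree} $n$ if $cr_{n+1}F=0$, and is {\it linear} if it is reduced
and of degree $1$. For a functor $G$ of $m$ variables, put $\Delta^*G(X)=G(X,\dots,X)$. If $G$ is
reduced in each variable, we call $\Delta^*G$ an {\it $m$-diagonal}. It is then a $k$-diagonal for
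$1\le k\le m$.

Since the coproduct is left adjoint to the diagonal, $\Delta^*$, on functors reduced in each
variable, is left adjoint to $cr_m$. Let $\perp_m=\Delta^*cr_m$ be the resulting cotriple. By
definition, $P_nF$ is the cofiber of $|\perp_{n+1}^{\bullet+1}F|\to F$. This augmented simplicial
object has an extra degeneracy after applying the right adjoint $cr_{n+1}$, and also when $F$ is in
the image of the left adjoint. Cross effects preserve colimits, so we have:

\begin{itemize}
\item[(P1)] $P_n$ preserves colimits, $P_nF$ has degree $n$, and $F\to P_nF$ is an equivalence if $F$
has degree $n$.
\item[(P2)] $P_n$ annihilates $(n+1)$-diagonals, and the fiber of $F\to P_nF$ is a colimit of
$(n+1)$-diagonals.
\item[(P3)] $P_n(F\circ J)\simeq(P_nF)\circ J$ if $J$ preserves finite coproducts.
\end{itemize}

In particular $P_kP_n\simeq P_k$ for $k\le n$, which gives the maps in the tower. A functor $H$ is
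{\it $n$-homogeneous} if it has degree $n$ and $P_{n-1}H=0$. The fiber $D_nF$ of $P_nF\to P_{n-1}F$ is
an example.

For a functor $G$ that need not be reduced, put $D_1G=P_1cr_1G$. Then $G\to D_1G$ is the universal
map to a linear functor, and $D_1$ annihilates constants and $2$-diagonals. We write $D_1^i$ for
$D_1$ in the $i$-th variable. The composite $D_1^{(n)}=D_1^n\cdots D_1^1$ is the universal
multilinear approximation, and so is compatible with permuting the variables. Set
$$\nabla F(X;Y)=D_1^X\,F(X\vee Y),\qquad
L_nF=D_1^{(n)}F(X_1\vee\cdots\vee X_n)\simeq D_1^{(n)}cr_nF.$$
Both constructions preserve colimits in $F$.

A functor of $n$ variables is {\it symmetric} if it is equipped with coherent equivalences for the
permutations of its variables. Examples are $F(X_1\vee\cdots\vee X_n)$, $cr_nF$ and $L_nF$, and the
map $\pi_n$ is equivariant. For a symmetric multilinear functor $E$ of $m$ variables, put
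$$H_E=(\Delta^*E)_{h\Sigma_m}.$$
The inclusions of the $X_i$ into their coproduct induce a map
$\iota:E(X_1,\dots,X_m)\to H_E(X_1\vee\cdots\vee X_m)$.

\begin{lemma}
\label{lem:count}
{\bf 1.} $L_n$ annihilates $m$-diagonals for $m>n$.

{\bf 2.} $H_E$ is $m$-homogeneous, $L_nH_E=0$ for $n\ne m$, and $\iota$ induces an equivalence
$E\simeq L_mH_E$.
\end{lemma}

\begin{proof}
Let $G$ be reduced in each of $m$ variables, put $Z=X_1\vee\cdots\vee X_n$, and expand
$G(Z,\dots,Z)$ into cross effects in each slot. A summand assigns a nonempty set of variables to each
slot, and is reduced in each occurrence of each variable. As a functor of $X_i$, it is constant if
$X_i$ does not occur, and a $2$-diagonal if $X_i$ occurs more than once. So $D_1^{(n)}$ annihilates it
unless every variable occurs exactly once. That is impossible if $m>n$.

If $G=E$ is multilinear, each slot of a nonzero summand holds a single variable. For $n>m$ no such
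summand involves all the variables, so $\Delta^*E$ has degree $m$. For $n=m$ the surviving summands
are indexed by the bijections between slots and variables, on which $\Sigma_m$ acts freely and
transitively. Now take homotopy orbits. Finally, $P_{m-1}H_E=0$ by (P1) and (P2).
\end{proof}

\begin{lemma}
\label{lem:detect}
Let $f$ be a map of reduced functors. Then $P_nf$ is an equivalence if and only if
$L_1f,\dots,L_nf$ are equivalences.
\end{lemma}

\begin{proof}
By (P2) and Lemma~\ref{lem:count}, $L_k\simeq L_kP_n$ for $k\le n$. This proves one implication. For
the other, it shows that the cofiber $Q$ of $P_nf$ satisfies $L_1Q=\cdots=L_nQ=0$. If $Q$ has degree
$k$, with $1\le k\le n$, then $cr_kQ$ is multilinear, because its second cross effect in any variable
is $cr_{k+1}Q$. Hence $cr_kQ\simeq L_kQ=0$, and $Q$ has degree $k-1$. Starting from $k=n$, we find
that the reduced functor $Q$ has degree $0$. So $Q=0$.
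\end{proof}

\section{Sections and Splitting}
\label{sec:split}

Throughout this section $F$ is reduced. All our splittings come from the following statement.

\begin{proposition}
\label{prop:key}
Suppose that for each $n\ge1$ we are given a symmetric multilinear functor $E_n$ and an equivariant map
$$\sigma_n:E_n(X_1,\dots,X_n)\to F(X_1\vee\cdots\vee X_n)$$
such that $\pi_n\sigma_n$ is an equivalence. Then the tower of $F$ is equivalent to the tower of
partial sums $\bigoplus_{k\le n}H_{E_k}$.
\end{proposition}

\begin{proof}
Setting all the variables equal and folding gives a $\Sigma_n$-invariant map
$$E_n(Z,\dots,Z)\to F(Z\vee\cdots\vee Z)\to F(Z),$$
and hence a map $e_n:H_{E_n}\to F$. For $Z=X_1\vee\cdots\vee X_n$, the composite
$Z\to Z\vee\cdots\vee Z\to Z$ of the coproduct of the inclusions with the fold map is the identity.
So $e_n\iota\simeq\sigma_n$ by naturality.

Let $e:\bigoplus_kH_{E_k}\to F$ be the sum of these maps. By Lemma~\ref{lem:count}, $L_ne$ is the
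equivalence $\pi_n\sigma_n$. By Lemma~\ref{lem:detect}, $e$ induces an equivalence of towers. Since
$H_{E_k}$ is $k$-homogeneous and $P_n$ preserves sums, the tower of the source is the tower of
partial sums.
\end{proof}

We now define the iterates of a section $s$ of the derivative map. Put
$\Phi=F(X_1\vee\cdots\vee X_n)$. Taking $X=X_i$ and $Y=\bigvee_{j\ne i}X_j$ gives a section $s_i$ of
$\Phi\to D_1^i\Phi$. Define
$$t_1=s_1,\qquad t_i=s_i\circ D_1^i(t_{i-1}),\qquad s^{(n)}=t_n.$$
By induction $t_i$ is a section of $\Phi\to D_1^i\Phi\to D_1^i(D_1^{i-1}\cdots D_1^1\Phi)$. Thus
$s^{(n)}$ is a section of $\pi_n$.

For the necessity of sections, consider first an $m$-homogeneous functor $H$. We have $L_nH=0$ for
$n<m$ by Lemma~\ref{lem:detect}, and for $n>m$ because $H$ has degree $m$. Also $L_mH\simeq cr_mH$.
Proposition~\ref{prop:key}, applied to the inclusion of the summand $E=cr_mH$, therefore gives
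$H\simeq H_E$. By multilinearity,
\begin{equation}
\label{eq:binom}
H(X\vee Y)\simeq\bigoplus_{j=0}^m
E(\underbrace{X,\dots,X}_{j},\underbrace{Y,\dots,Y}_{m-j})_{h(\Sigma_j\times\Sigma_{m-j})}.
\end{equation}
As functors of $X$, the term $j=0$ is constant, the term $j=1$ is linear, and the others are colimits
of $2$-diagonals. So $\nabla H$ is the term $j=1$, and its inclusion is a section $s_H$.

This section is symmetric. Indeed, the source of $s_H^{(n)}$ vanishes unless $n=m$. For $n=m$ the
source is reduced in each variable, so the map factors through the summand $cr_mH\simeq L_mH$. Being
a section, it is homotopic to the inclusion of that summand, which is equivariant.

\begin{proof}[Proof of Theorem~\ref{th:main}]
{\bf 1.} Apply Proposition~\ref{prop:key} with $E_n=L_nF$ and $\sigma_n$ an equivariant map homotopic
to $s^{(n)}$.

{\bf 2.} The hypotheses give $F\simeq\prod D_nF$ and $\nabla F\simeq\prod\nabla D_nF$. Hence
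$s=\prod s_{D_nF}$ is a section. The inclusion $D_nF\to F$ commutes with the sections and is an
equivalence on $L_n$. So $s^{(n)}$ is identified with $s^{(n)}_{D_nF}$ followed by this inclusion,
and both maps are equivariant.

{\bf 3.} Let $s$ be a section. The spectrum of natural maps $L_nF\to F(X_1\vee\cdots\vee X_n)$ is
rational, so every $\Sigma_n$-invariant homotopy class in it lifts to a homotopy fixed point, that
is, to an equivariant map. The average of the conjugates of $s^{(n)}$ is invariant, and it is a
section because $\pi_n$ is equivariant. By Proposition~\ref{prop:key} the tower splits, and
$F\simeq P_\infty F$ is generalized homogeneous.

Conversely, let $F\simeq\prod H_i$ with each $H_i$ homogeneous. Rationally, the homotopy orbits of a
finite group are a natural retract of the object acted on. So the terms $j\ge2$
of~\eqref{eq:binom} add up to a retract of a $2$-diagonal in $X$. Products of constant functors, of
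linear functors and of retracts of $2$-diagonals are again of the same kind. Hence
$\nabla F\simeq\prod\nabla H_i$, and $\prod s_{H_i}$ is a section.

Finally, the tower of $F$ splits exactly when each $P_mF\to P_{m-1}F$ has a section, and hence
exactly when the tower of each $P_mF$ splits. Parts {\bf 1} and {\bf 2} both apply to $P_mF$, since it
has finite degree.
\end{proof}

\section{Necessity of the Hypotheses}
\label{sec:examples}

Let $\C$ be the category of finite pointed sets, that is, of finite coproducts of $S^0$. Let
$k=\mathbb F_2$ and $A=Hk$, and regard $A$-modules as chain complexes. Write $V(K)$ for the reduced
$k$-linearization of $K$, and $\tau$ for the generator of $\Sigma_2$.

\begin{example}[A section, but no splitting]
Put $G_m=(V^{\otimes m})_{h\Sigma_m}$, an $m$-homogeneous functor. Tensor the exact sequence
$0\to k\to k[\Sigma_2]\to k\to0$ with $V^{\otimes2}$ and take homotopy orbits. The result is a cofiber
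sequence
$$G_2\stackrel{t}{\longrightarrow}V^{\otimes2}\stackrel{r}{\longrightarrow}G_2,$$
with $r$ the projection to the orbits. The map $(x,y)\mapsto(x,x,y,y)$ on basis elements is natural,
and is equivariant along $\tau\mapsto(13)(24)$. It induces $w:G_2\to G_4$. Let $F$ be the homotopy
pushout of $t$ and $w$. There is a cofiber sequence $G_4\to F\to G_2$, and $r$ lifts to $F$. Thus $F$
has degree $4$, and its nonzero layers are $G_2$ and $G_4$.

The section $s_{G_2}:V(X)\otimes V(Y)\to G_2(X\vee Y)$ factors through $r$, so it lifts to
$F(X\vee Y)$. Together with $s_{G_4}$, the lift gives a natural map
$\nabla G_4\oplus\nabla G_2\to F(X\vee Y)$. Its composite with the derivative map is an equivalence
by the five lemma. So the derivative map of $F$ has a natural section.

At $S^0$, the three complexes in the pushout are connective with $H_0=k$. On $H_0$, the map $t$ is
multiplication by $2=0$, and $w$ is an isomorphism. Therefore
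$$H_0F(S^0)=k,\qquad H_0\big(G_2(S^0)\oplus G_4(S^0)\big)=k^2,$$
and the tower does not split, even at the single object $S^0$. Nor is $F=P_\infty F$ a product of
homogeneous functors in some other way. Indeed, $L_nF(S^0,\dots,S^0)$ is $k$ for $n=2,4$ and zero
otherwise, so such a product would have at most two nonzero factors, and these would be the layers.
\end{example}

\begin{example}[A splitting, but no section]
Let $B_m$ be the complex with $k[\Sigma_2]$ in degrees $0,-1,\dots,-m$ and differential $d=1+\tau$. Put
$$R_m=(B_m\otimes V^{\otimes2})_{h\Sigma_2},\qquad F=\prod_{m\ge1}R_m\otimes V^{\otimes m}.$$
The $m$-th factor is $(m+2)$-homogeneous, and the product of the factors with $m\ge n$ is an
$(n+1)$-diagonal. So the tower of $F$ splits, and $F$ is complete.

Suppose the derivative map has a section at $X=Y=S^0$. The functor $R(X)=\prod R_m(X)$ is a natural
retract of $F(X\vee S^0)$, so $R(S^0)\to D_1R(S^0)$ has a section too. Put $B=\prod B_m$. The map
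$(B\otimes V^{\otimes2})_{h\Sigma_2}\to R$ is an equivalence on $cr_2$, and $D_1$ annihilates its
source. Its cofiber is therefore $D_1R$. It follows that
$B_{h\Sigma_2}\to\prod(B_m)_{h\Sigma_2}$ is injective on homology.

Let $x\in B$ be the cycle of degree $0$ with every component $1+\tau$. It maps to zero in each
$(B_m)_{h\Sigma_2}\simeq B_m/\Sigma_2$, so it must bound in $B_{h\Sigma_2}$. The latter is the direct
sum total complex of $B\leftarrow B\leftarrow\cdots$, with maps $1+\tau$. So there are $y_j\in B$ of
degree $1-j$, almost all zero, with
$$(1+\tau)y_1=x,\qquad(1+\tau)y_{j+1}=dy_j\quad(j\ge1).$$
These equations force the components of $y_1,\dots,y_{m+1}$ in $B_m$ to lie in $\{1,\tau\}$. Since $m$
is arbitrary, no $y_j$ is zero, which is a contradiction.
\end{example}

\begin{remark}
Sections must be natural even over $\mathbb Q$. There, let $F$ be the fiber of the injection
$\mathrm{Sym}^2V\to\mathrm{Sym}^3V$ given on basis elements by $xy\mapsto x^2y+xy^2$. Then $\nabla F$
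is the fiber of the injection $x\otimes y\mapsto x\otimes y^2$. Both have homology only in degree
$-1$, where the derivative map is onto. So a section exists for each pair $(X,Y)$ separately.
However, $F(S^0)=0$ while $D_2F(S^0)\ne0$.
\end{remark}

\section{Splitting for Algebras over Operads}
\label{sec:alg}

For algebras, the multiplication supplies the symmetry. We use three standard facts:
\begin{itemize}
\item $U$ has a left adjoint $T_\op$, with
$UT_\op(M)\simeq\bigoplus_{n\ge1}\op(n)\wedge_{h\Sigma_n}M^{\wedge n}$;
\item $U$ preserves geometric realizations;
\item every algebra is the realization of a simplicial algebra that is free in each degree.
\end{itemize}
The first describes the triple of $\op$. The other two hold for algebras over any triple that
preserves realizations \cite[\S\S4.2.3, 4.7.3]{Lurie}; see \cite[Theorems 1.6 and 1.8]{Harper} for
point-set versions.

Including algebras $C_1,\dots,C_n$ into their coproduct and multiplying gives an equivariant map
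$$\gamma_n:\op(n)\wedge UC_1\wedge\cdots\wedge UC_n\to U(C_1\vee\cdots\vee C_n).$$

\begin{lemma}
\label{lem:gamma}
For $\op$ as in Theorem~\ref{th:alg}, the map $D_1^{(n)}\gamma_n$ is an equivalence.
\end{lemma}

\begin{proof}
The source and target of $\gamma_n$ preserve realizations of simplicial $n$-tuples of algebras. So do
their multilinearizations, since $D_1$ is built from values on finite coproducts by retracts and
colimits. We may therefore assume $C_i=T_\op M_i$, and by (P3) multilinearize in the $M_i$.
Lemma~\ref{lem:count}, applied to the summands of $UT_\op$, gives
$$D_1(UT_\op)(M)\simeq\op(1)\wedge M,\qquad L_n(UT_\op)\simeq\op(n)\wedge M_1\wedge\cdots\wedge M_n.$$
Thus $D_1^{(n)}\gamma_n$ is the multiplication $\op(n)\wedge\op(1)^{\wedge n}\to\op(n)$ smashed with
$M_1\wedge\cdots\wedge M_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
For a finite pointed set $K$, put $F(K)=U(\bigvee_{K\setminus\ast}C)$. By (P3), the tower of $F$ at
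$S^0$ is the tower of $U$ at $C$. Write $M=D_1U(C)$. The given section and the inclusions of the
copies of $C$ define a natural map
$$\phi:K\wedge M\to K\wedge U(C)\to F(K).$$
The map of linear functors $D_1\phi$ is an equivalence at $S^0$, and hence everywhere. Now put
$$\sigma_n=\gamma_n\circ(1\wedge\phi\wedge\cdots\wedge\phi):\
\op(n)\wedge(K_1\wedge M)\wedge\cdots\wedge(K_n\wedge M)\to F(K_1\vee\cdots\vee K_n).$$
This map is equivariant and has multilinear source. By Lemma~\ref{lem:gamma} and (P3),
$D_1^{(n)}\sigma_n$ is an equivalence, and therefore so is $\pi_n\sigma_n$.
Proposition~\ref{prop:key}, evaluated at $S^0$, gives an equivalence of towers
$$P_nU(C)\simeq\bigoplus_{k\le n}\op(k)\wedge_{h\Sigma_k}M^{\wedge k}.$$
Take the limit over $n$.
\end{proof}

\section{Splitting for Triples}
\label{sec:triples}

Let $(T,\mu,\eta)$ be a reduced triple on $\M_A$, and put $\widetilde T=\bigoplus_nH_{L_nT}$. In the
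setting of \cite[\S7]{MM}, where $L_nT\simeq\op_T(n)\wedge X_1\wedge\cdots\wedge X_n$, this is the
underlying functor of the triple of the induced operad $\op_T$. A natural family of
$\op_T$-operations on $T(X)$ is a map $m:\widetilde TT\to T$. It determines
$\nu=m\circ\widetilde T\eta:\widetilde T\to T$.

Following \cite[Definition 8.3]{MM}, call $m$ {\it compatible} if $m\simeq\mu\circ\nu T$. Call it
{\it nondegenerate} if every $L_n\nu$ is an equivalence. Compatibility alone does not restrict the
tower: if $\eta$ induces $\mathrm{Id}\simeq D_1T$, then the structure whose higher operations are all
zero is always compatible.

\begin{proposition}
The tower of a complete reduced triple $T$ splits if and only if there is a compatible nondegenerate
$m$.
\end{proposition}

\begin{proof}
If $m$ is nondegenerate, then $\nu$ induces an equivalence of towers by Lemma~\ref{lem:detect}, and
the tower of $\widetilde T$ splits. Conversely, a splitting gives a map
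$\nu:\widetilde T\simeq\bigoplus D_nT\to\prod D_nT\simeq T$ that is an equivalence on every $L_n$. Put
$m=\mu\circ\nu T$. Then $m\circ\widetilde T\eta\simeq\mu\circ T\eta\circ\nu\simeq\nu$, so $m$ is
compatible and nondegenerate.
\end{proof}

This gives the sufficiency in \cite[Theorem 1.4]{MM}, provided nondegeneracy is counted as part of
compatibility. It falls short of the necessity asserted there, since we do not show that $m$ can be
chosen associative.

\end{document}
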